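\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Wconj}{W^?}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qp}{\Q_p}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\Fpbar}{\overline{\F}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fMbar}{\overline{\mathfrak{M}}}
\newcommand{\Abar}{\overline{A}}
\newcommand{\rbar}{\bar{r}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\chibar}{\overline{\chi}}
\newcommand{\epsilonbar}{\overline{\epsilon}}
\newcommand{\Dcris}{D_{\operatorname{cris}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}

\newtheorem{ithm}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
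\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{subsection}

\begin{document}
\title[Non-ordinary lifts and Serre weights]{Non-ordinary crystalline lifts and the weight part of Serre's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix an odd prime $p$. We give a short proof of the theorem of Gee, Liu and Savitt that determines the Serre weights of a modular mod $p$ representation for a rank two unitary group when $p$ is totally ramified. Our elimination of the unpredicted weights is local. It rests on one estimate for the connection on a Kisin module, followed by a dimension count with no exceptional cases.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
Let $F$ be a CM field and let $\rbar:G_F\to\GL_2(\Fpbar)$ arise from automorphic forms on a definite unitary group. The weight part of Serre's conjecture, in the form that grew out of \cite{BDJ} and \cite{Sch}, predicts the weights of these forms in terms of sets $\Wconj(\rbar|_{G_{F_w}})$ attached to the places $w|p$. Barnet-Lamb, Gee and Geraghty \cite{BLGG} showed that all the predicted weights occur. Gee, Liu and Savitt \cite{GLS12} showed that no others occur when $p$ is totally ramified, and so obtained the following result. The purpose of this paper is to give a simpler proof of it (see Section~\ref{sec:global}).

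\begin{ithm}\label{thm:main}
Let $p>2$, and let $F$ be an imaginary CM field with maximal totally real subfield $F^+$. Assume that $F/F^+$ is unramified at every finite place and split at every place above $p$, that $[F^+:\Q]$ is even, that $\zeta_p\notin F$, and that $F_w/\Qp$ is totally ramified for all $w|p$. Let $\rbar:G_F\to\GL_2(\Fpbar)$ be irreducible and modular, with split ramification and with $\rbar(G_{F(\zeta_p)})$ adequate.

Then $\rbar$ is modular of a Serre weight $a\in(\Z^2_+)_0^S$ if and only if $a_w\in\Wconj(\rbar|_{G_{F_w}})$ for all $w|p$.
\end{ithm}

(The terminology is recalled in Section~\ref{sec:definitions}.) As in the earlier proofs, the ``if'' direction is quoted from \cite{BLGG}, and the work lies in the converse. We deduce the converse from a local statement, Theorem~\ref{thm:local}: if $K/\Qp$ is totally ramified and $\rhobar:G_K\to\GL_2(\Fpbar)$ has a crystalline lift with the Hodge--Tate weights prescribed by $a$, then $a\in\Wconj(\rhobar)$.

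In \cite{GLS12} this local statement is left as a conjecture. The argument there goes through potentially Barsotti--Tate lifts. It needs potential automorphy to globalise local representations, a classification of extensions of Breuil modules with descent data, the results of \cite{GS} on semisimple representations, and a separate argument in one exceptional case. The same authors later proved the local statement for all $K$ in \cite{GLS15}, building on \cite{GLS14}, and Wang \cite{Wan} treated $p=2$. The proof in \cite{GLS15} depends on a structure theorem for Kisin modules, obtained from a detailed study of filtrations on Breuil modules, and it uses $(\varphi,\hat G)$-modules when the two characters in $\rhobar$ have cyclotomic ratio. The later description of the weights in \cite{BS} starts from that structure theorem. In the unramified case the structure theorem now also has a prismatic proof \cite{BGK}.

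We use none of these tools. Our only inputs from integral $p$-adic Hodge theory are Fontaine's \'etale $\varphi$-modules and Kisin's construction \cite{Kis} of a Frobenius module with a connection. The starting point is that a reducible crystalline lift already shows that $a\in\Wconj(\rhobar)$, by definition. We may therefore assume that the lift is \emph{non-ordinary}, meaning that, after a normalising twist, its crystalline Frobenius has no unit eigenvalue. We exploit this assumption twice.

First, it lets us bound the connection directly from the equation that expresses its compatibility with Frobenius, even when the gap $r=a_1-a_2+1$ between the Hodge--Tate weights equals $p$. Solving a differential equation then produces a basis vector of the mod $p$ Kisin module whose image under Frobenius is divisible by $u^r$ (Proposition~\ref{prop:vector}). This one vector replaces the structure theorem. It settles the case of irreducible $\rhobar$ by a comparison of valuations, and for reducible $\rhobar$ it bounds the space of possible extension classes over $K_\infty=K(\pi^{1/p^\infty})$.

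Second, the bound for non-ordinary lifts is small enough to leave room in $H^1$. In the cyclotomic case, restriction to $G_{K_\infty}$ kills the Kummer class of $\pi$. But the subspace that we need to control is proper, and uniformisers generate $K^\times$, so we can choose $\pi$ outside it. Thus we never have to describe an action of $G_K$ on a Kisin module, nor to decide which classes have ordinary lifts.

Several ingredients are taken from earlier work. The plan of comparing an upper bound with the dimension of a Bloch--Kato group, for an extremal choice of characters, is that of \cite{GLS12,GLS15}. Proposition~\ref{prop:vector} is a weak form of the structure theorem of \cite{GLS15} (compare also \cite{Bar}); our contribution is its proof. Estimating Kisin's connection through its relation with Frobenius is a technique of \cite{LLHLM} and \cite{BL}, and its denominators are controlled in \cite{BLHL}, in any rank and ramification, for Hodge--Tate weights in $[0,p-1]$. The freedom to change the uniformiser is used, for other purposes, in \cite{Wan} and \cite{EG}. Unlike \cite{GLS15}, we do not treat residue fields larger than $\F_p$.

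The paper is arranged as follows. Section~\ref{sec:definitions} gives the definitions and the results that we quote from \cite{BLGG}. Section~\ref{sec:kisin} proves the divisibility property of Kisin modules. Sections~\ref{sec:irreducible} and~\ref{sec:reducible} apply it to irreducible and reducible $\rhobar$ respectively, and Section~\ref{sec:global} deduces the main theorems.

\subsection{Notation}\label{ss:notation}
The prime $p$ is arbitrary except in the global statements. Throughout, $K/\Qp$ is a totally ramified extension of finite degree $e$, with absolute Galois group $G_K$ and inertia group $I_K$. For a uniformiser $\pi$ of $K$, the action of $I_K$ on $\pi^{1/(p^2-1)}$ and a choice of embedding $\F_{p^2}\hookrightarrow\Fpbar$ give a fundamental character $\omega_2:I_K\to\Fpbar^\times$, which does not depend on $\pi$. We put $\omega=\omega_2^{p+1}$. The cyclotomic character is $\epsilon$, and its reduction is $\epsilonbar$.

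For an embedding $\tau:K\hookrightarrow\Qpbar$, we normalise the labelled Hodge--Tate weights by $\HT_\tau(\epsilon)=\{1\}$. Given integers $(n_\tau)_\tau$, a product of conjugates of a Lubin--Tate character is a crystalline character with these weights, and its reduction is $\omega^{\sum n_\tau}$ on $I_K$.

We let $E\subset\Qpbar$ be a sufficiently large finite extension of $\Qp$, containing every $\tau(K)$, with ring of integers $\cO$, uniformiser $\varpi$ and residue field $\F$. A bar denotes reduction modulo $\varpi$, and $v$ is the $u$-adic valuation on $\F((u))$.

\section{Serre weights: definitions}\label{sec:definitions}
\subsection{Local definitions}
We use the definitions of \cite[\S2]{GLS12}. Let $\Z^2_+$ be the set of pairs of integers $a=(a_1,a_2)$ with $a_1\ge a_2$. Such a pair is a \emph{Serre weight} if $a_1-a_2\le p-1$; it labels the representation $\det^{a_2}\otimes\Sym^{a_1-a_2}\Fpbar^2$ of $\GL_2(\F_p)$.

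\begin{defn}
A crystalline representation $\rho:G_K\to\GL_2(\Qpbar)$ has \emph{Hodge type lifting $a$} if there is an embedding $\tau_0$ such that $\HT_{\tau_0}(\rho)=\{a_1+1,a_2\}$ and $\HT_\tau(\rho)=\{1,0\}$ for all $\tau\ne\tau_0$.
\end{defn}

\begin{defn}\label{defn:W}
Let $\rhobar:G_K\to\GL_2(\Fpbar)$ be continuous, and let $a$ be a Serre weight.
\begin{enumerate}
\item For reducible $\rhobar$, we put $a\in\Wconj(\rhobar)$ exactly when $\rhobar$ has a reducible crystalline lift of Hodge type lifting $a$.
\item For irreducible $\rhobar$, we put $a\in\Wconj(\rhobar)$ exactly when $\rhobar|_{I_K}\cong\omega_2^n\oplus\omega_2^{pn}$, where
\[n=(a_1+1+\delta)+p(a_2+e-1-\delta)\]
for some integer $0\le\delta\le e-1$.
\end{enumerate}
\end{defn}

\subsection{Global results}
Let $F$ be as in Theorem~\ref{thm:main}, with complex conjugation $c$, and let $S$ be its set of places above $p$. The set $(\Z^2_+)_0^S$ consists of the tuples $(a_w)_{w\in S}$ with $a_{w,1}+a_{w^c,2}=0$ for all $w$. Such a tuple is a Serre weight if every $a_w$ is one.

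We call $\rbar$ \emph{modular of weight $a$} if $\rbar^\vee$ is so in the sense of \cite[Definition~2.1.9]{BLGG}; that is, if $\rbar^\vee$ is attached to a Hecke eigensystem in the mod $p$ algebraic modular forms of weight $a$ on the definite unitary group used there. The dual accounts for the opposite sign convention for Hodge--Tate weights in \cite{BLGG}. \emph{Split ramification} means that $\rbar$ is unramified at the finite places not split over $F^+$. Adequacy is defined in \cite[Definition~A.1.1]{BLGG}. These notions enter only through the next theorem, both parts of which are also inputs to \cite{GLS12}.

\begin{thm}[Barnet-Lamb--Gee--Geraghty]\label{thm:blgg}
Let $F$ and $\rbar$ satisfy the hypotheses of Theorem~\ref{thm:main}, and let $a\in(\Z^2_+)_0^S$ be a Serre weight.
\begin{enumerate}
\item If $a_w\in\Wconj(\rbar|_{G_{F_w}})$ for all $w\in S$, then $\rbar$ is modular of weight $a$.
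\item If $\rbar$ is modular of weight $a$, then for each $w\in S$ the representation $\rbar|_{G_{F_w}}$ has a crystalline lift of Hodge type lifting $a_w$.
\end{enumerate}
\end{thm}

These are \cite[Theorem~5.1.3 and Corollary~4.1.8]{BLGG}. Part (2) comes from lifting a mod $p$ eigensystem to characteristic zero and taking its Galois representation. It gives no information about whether the local lift is reducible.

\section{Kisin modules}\label{sec:kisin}
\subsection{Frobenius and the connection}\label{ss:background}
Choose a uniformiser $\pi$ of $K$, with minimal polynomial $P(u)=\prod_\tau(u-\tau(\pi))$ over $\Qp$. Choose $\pi_n$ with $\pi_0=\pi$ and $\pi_{n+1}^p=\pi_n$, and put $K_\infty=\bigcup_nK(\pi_n)$. The group $G_{K_\infty}$ surjects onto the tame quotient of $G_K$. On series in $u$ over $E$ or $\F$, let $\varphi$ be the substitution $u\mapsto u^p$; it fixes the coefficients.

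By \cite{Fon} and the theory of the field of norms, the functor
\[V\longmapsto M(V)=\bigl(V^\vee\otimes_{\F_p}\F_p((u))^{\mathrm{sep}}\bigr)^{G_{K_\infty}}\]
is an exact $\F$-linear anti-equivalence from continuous finite-dimensional $\F$-representations of $G_{K_\infty}$ to \'etale $\varphi$-modules over $\F((u))$. The latter are finite-dimensional vector spaces with a $\varphi$-semilinear operator, also written $\varphi$, whose matrix is invertible. We recall the standard description of $M$ on tame representations of $G_K$.
\begin{itemize}
\item If $\chibar$ is a character and $\varphi(m)=\alpha m$ for some non-zero $m\in M(\chibar)$, then $\chibar|_{I_K}=\omega^{v(\alpha)}$.
\item If $\rhobar$ is absolutely irreducible of dimension two, then $\rhobar|_{I_K}\cong\omega_2^n\oplus\omega_2^{pn}$ with $p+1\nmid n$. For $\F$ large enough, $M(\rhobar)$ has a basis with $\varphi(m_1)=m_2$ and $\varphi(m_2)=bu^nm_1$ for some $b\in\F^\times$.
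\end{itemize}
Up to unramified twists, these amount to solving $x^p=u^{v(\alpha)}x$ and $x^{p^2}=u^nx$.

Put $\lambda=\prod_{n\ge0}\varphi^n(P/P(0))$. This converges on the open unit disc, and its zeros are the roots of the $\varphi^n(P)$, all of them simple. A prime will denote $d/du$.

\begin{thm}[Kisin]\label{thm:kisin}
Let $\rho:G_K\to\GL_n(\cO)$ be crystalline with non-negative Hodge--Tate weights. There is a free $\cO[[u]]$-module $\fM$ of rank $n$ with a semilinear operator $\varphi$ such that $\fMbar[1/u]\cong M(\rhobar)$. If $(f_i)$ is any basis of $\fM$ and $\varphi(f_j)=\sum_iA_{ij}f_i$, then:
\begin{enumerate}
\item $\det A$ divides a power of $P$ in $\cO[[u]]$, and the elementary divisors of $A$ over $E[[u-\tau(\pi)]]$ are the $(u-\tau(\pi))^i$ with $i\in\HT_\tau(\rho)$;
\item $A(0)$ is a matrix for the Frobenius of $\Dcris(\rho^\vee)$;
\item there is a matrix $B$ over $E[[u]]$ such that $\lambda B$ converges on the open unit disc and
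\begin{equation}\label{eq:connection}
A'+BA=AG,\qquad\text{where }G=pu^{p-1}\varphi(B).
\end{equation}
\end{enumerate}
\end{thm}
\begin{proof}
This restates \cite[Theorem~1.2.15, Corollary~1.3.15, Proposition~2.1.5 and Lemma~2.1.15]{Kis}; we explain the translation. Kisin's module is free over $\Z_p[[u]]$ and of finite $P$-height, and $\cO$ acts on it by functoriality. It is free over $\cO[[u]]$ because $\fM/u\fM$ has no $p$-torsion. By the construction in \cite[\S1.2]{Kis}, we have $(\fM/u\fM)[1/p]=\Dcris(\rho^\vee)$, and at the zeros of $P$ the relative position of $\varphi^*\fM$ and $\fM$ is given by the Hodge filtration. This gives (1) and (2).

Over the open unit disc, $\fM$ carries an $E$-linear derivation $N_\nabla$ over $-u\lambda\,d/du$, with $N_\nabla\varphi=(pP/P(0))\varphi N_\nabla$. It vanishes modulo $u$ because $\rho$ is crystalline. Write its matrix as $-u\lambda B$. As $\lambda=(P/P(0))\varphi(\lambda)$, the commutation relation reads
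\[-u\lambda(A'+BA)=-pu^p\lambda A\varphi(B),\]
which is (3).
\end{proof}

\subsection{A divisibility property}
Until the end of Section~\ref{sec:reducible} we fix an embedding $\tau_0$ and an integer $1\le r\le p$, and we put $h=e+r-1$.

\begin{defn}
A crystalline representation $\rho:G_K\to\GL_2(\cO)$ has \emph{type $r$} if $\HT_{\tau_0}(\rho)=\{r,0\}$ and $\HT_\tau(\rho)=\{1,0\}$ for $\tau\ne\tau_0$. It is \emph{non-ordinary} if no eigenvalue of Frobenius on $\Dcris(\rho^\vee)$ is a unit.
\end{defn}

Let $\rho$ be non-ordinary of type $r$, and put $z=u-\tau_0(\pi)$. Parts (1) and (2) of Theorem~\ref{thm:kisin} give
\begin{equation}\label{eq:det}
\det A=\mu z^{r-1}P\quad\text{with }\mu\in\cO[[u]]^\times,\qquad v(\det\Abar)=h,\qquad\Abar(0)^2=0.
\end{equation}

\begin{lem}\label{lem:estimate}
The matrix $G$ is regular at $z=0$, and in its expansion $G=\sum_{i\ge0}G_iz^i$ we have $G_i\in\varpi M_2(\cO)$ for $0\le i\le p-2$.
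\end{lem}
\begin{proof}
Choose $\eta\in p^{\Q}$ with $|\pi|^{1/(p-1)}<\eta<|\pi|^{1/p}$. For a series converging on the disc $|u|\le\eta$, let $\|\sum b_nu^n\|=\max_n|b_n|\eta^n$. This norm is multiplicative, and is at most $1$ on $\cO[[u]]$. The norm of a matrix is the largest norm of an entry.

Since $\eta^p<|\pi|<\eta$, we have $\|z\|=\eta$ and $\|\varphi(P)\|=|p|$, and $\varphi(\lambda)$ has no zero on the disc. So $C=PB$ and $\theta=p/\varphi(P)$ converge there, $\|\theta\|=|\theta(0)|=1$, and
\[G=u^{p-1}\theta\varphi(C).\]
Multiplying \eqref{eq:connection} on the right by the adjugate $A^*$ of $A$ gives
\begin{equation}\label{eq:recursion}
\mu z^{r-1}C=AGA^*-A'A^*.
\end{equation}

We claim that $\|G\|\le1$. If not, then \eqref{eq:recursion} gives
\[\eta^{r-1}\|C\|\le\|G\|=\eta^{p-1}\|\varphi(C)\|.\]
Now $\|\varphi(C)\|\le\|C\|$, with equality only if $\|C\|=\|C(0)\|$. Hence $r=p$ and $\|C\|=\|C(0)\|>1$. Choose $b\in\varpi\cO$ with $\|bC\|=1$, and let $X\ne0$ be the reduction of $bC(0)$. Multiply \eqref{eq:recursion} by $b$ and compare coefficients of $u^{p-1}$. If $b\mu C=\sum_jD_ju^j$, the coefficient on the left is
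\[\sum_{j=0}^{p-1}\binom{p-1}{j}(-\tau_0(\pi))^jD_j,\]
and the terms with $j\ge1$ have norm at most $(|\pi|/\eta)^j<1$. On the right, $G$ is divisible by $u^{p-1}$ and $bA'A^*$ by $\varpi$. Reducing modulo $\varpi$, we find
\[\overline{\mu(0)}\,X=\overline{\theta(0)}\,\Abar(0)\,X\,\Abar(0)^*.\]
Substituting this equation into itself and using $\Abar(0)^2=0$ gives $X=0$. This contradiction proves the claim.

It follows that $\|\theta\varphi(C)\|\le\eta^{1-p}<|\pi|^{-1}$. So the supremum norm of $G$ on the smaller disc $|u|\le|\pi|$ is less than $|\pi|^{p-2}$. This is also the disc $|z|\le|\pi|$, and therefore $\|G_i\|<|\pi|^{p-2-i}$ for all $i$.
\end{proof}

\begin{prop}\label{prop:vector}
Let $\rho$ be non-ordinary of type $r$, and let $f_1,f_2$ be any basis of $\fMbar$. There is a non-zero $x\in\F f_1+\F f_2$ with $\varphi(x)\in u^r\fMbar$.
\end{prop}
\begin{proof}
Lift the basis to $\fM$, and let $A,B,G$ be the associated matrices. The value of $A$ at $z=0$ has rank one, so we may choose $Y_0\in\GL_2(\cO)$ whose first column spans its kernel. Let $Y=\sum_iY_iz^i\in\GL_2(E[[z]])$ be the solution of $Y'=-GY$ with constant term $Y_0$. It is given by
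\[(i+1)Y_{i+1}=-\sum_{j=0}^iG_jY_{i-j},\]
so Lemma~\ref{lem:estimate} shows that $Y_i\in\varpi M_2(\cO)$ for $1\le i\le p-1$.

By \eqref{eq:connection}, the matrix $Z=AY$ satisfies $zZ'=RZ$ with $R=-zB$. As $\lambda$ has a simple zero at $z=0$, the matrix $R$ is regular there; let $R_0$ be its value. If a column of $Z$ vanishes to order exactly $n$, its leading coefficient is an eigenvector of $R_0$ with eigenvalue $n$. The first column has some order $n\ge1$ and the second has order $0$. Their leading coefficients are therefore linearly independent, and $\det Z$ has order $n$. By \eqref{eq:det}, $n=r$.

Let $y\in\cO[z]^2$ be the first column of $\sum_{i<r}Y_iz^i$. We have shown that $Ay$ is divisible by $z^r$ in $E[[z]]^2$, and hence in $\cO[[z]]^2=\cO[[u]]^2$. Thus $\Abar\bar y\in u^r\F[[u]]^2$. Since $r\le p$, the vector $\bar y$ is the first column of $\overline{Y}_0$, which is constant and non-zero. Take $x$ to have coordinates $\bar y$.
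\end{proof}

\section{Irreducible reductions}\label{sec:irreducible}
\subsection{}
When $\rhobar$ is irreducible, its restriction to inertia can be read off from a valuation on $M(\rhobar)$.

\begin{prop}\label{prop:irreducible}
Let $\rho$ be non-ordinary of type $r$, with $\rhobar$ absolutely irreducible. Then $(r-1,0)\in\Wconj(\rhobar)$.
\end{prop}
\begin{proof}
Take $n$ and the basis $m_1,m_2$ of $M(\rhobar)$ as in Section~\ref{ss:background}, and define
\[v(\alpha m_1+\beta m_2)=\min\Bigl\{v(\alpha)+\frac{n}{p^2-1},\ v(\beta)+\frac{pn}{p^2-1}\Bigr\}.\]
Then $v(\varphi(m))=pv(m)$ for all $m$. Since $p+1\nmid n$, the values of $v$ on non-zero vectors form two distinct classes modulo $\Z$, which multiplication by $p$ interchanges. Let $v_1,v_2$ be the least values taken on $\fMbar$ in the two classes, attained at $f_1,f_2\in\fMbar$. As the classes are distinct, for $\alpha,\beta\in\F((u))$ we have
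\begin{equation}\label{eq:orthogonal}
v(\alpha f_1+\beta f_2)=\min\{v(\alpha)+v_1,\ v(\beta)+v_2\}.
\end{equation}
If $\alpha f_1+\beta f_2\in\fMbar$, the term of smaller valuation has its coefficient in $\F[[u]]$, by minimality of the $v_i$. Subtracting that term shows the same for the other. So $f_1,f_2$ is a basis of $\fMbar$.

By minimality again, $pv_1=v_2+s$ and $pv_2=v_1+t$ for integers $s,t\ge0$. Applying \eqref{eq:orthogonal} to $\varphi(f_1)$ and $\varphi(f_2)$ gives
\[v(\Abar_{21})=s,\qquad v(\Abar_{12})=t,\qquad v(\Abar_{ii})>(p-1)v_i.\]
As $(p-1)(v_1+v_2)=s+t$, it follows that $h=v(\det\Abar)=s+t$.

The vector $x$ of Proposition~\ref{prop:vector} has valuation $v_1$ or $v_2$; by symmetry, say $v_1$. Then $u^{-r}\varphi(x)\in\fMbar$ has valuation $v_2+s-r$, so $s\ge r$. Thus $s=r+\delta$ and $t=e-1-\delta$ with $0\le\delta\le e-1$. Finally $s+pt=(p^2-1)v_2$ is congruent to $n$ or $pn$ modulo $p^2-1$, as Definition~\ref{defn:W}(2) requires.
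\end{proof}

\section{Reducible reductions}\label{sec:reducible}
\subsection{An upper bound}
Fix characters $\chibar_1,\chibar_2:G_K\to\F^\times$. Put $\chibar=\chibar_1\chibar_2^{-1}$ and
\[\kappa=\dim_\F H^0(G_K,\chibar)=\dim_\F H^0(G_{K_\infty},\chibar).\]
Call a class in $H^1(G_K,\chibar)$ \emph{non-ordinary} if the corresponding extension $\left(\begin{smallmatrix}\chibar_1&*\\0&\chibar_2\end{smallmatrix}\right)$ is isomorphic to the reduction of a non-ordinary representation of type $r$. Throughout this section we assume that such a class exists.

For an integer $s$, put $j(s)=0$ if $s<e$ and $j(s)=1$ if $s\ge e$. Define
\[\Sigma=\{s\in\Z:\ 0<s<h,\ \ s\ge j(s)r,\ \ \chibar_1|_{I_K}=\omega^s,\ \ \chibar_2|_{I_K}=\omega^{h-s}\}\]
and
\[d(s)=s-j(s)(r-1),\qquad\gamma(s)=\frac{h-2s}{p-1}-s+j(s)r.\]
For $s\in\Sigma$ we have $1\le d(s)\le e-1$. None of these definitions involves $\pi$.

Now choose any $\pi$ and $K_\infty$. Put $M_i=M(\chibar_i)$, and let $N=\Hom_{\F((u))}(M_1,M_2)$, an \'etale $\varphi$-module of rank one. Fontaine's equivalence gives $\F$-linear identifications
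\[H^0(G_{K_\infty},\chibar)=N^{\varphi=1},\qquad H^1(G_{K_\infty},\chibar)=\Ext^1(M_1,M_2)=N/(\varphi-1)N.\]
Here an extension $0\to M_2\to M\to M_1\to0$ with an $\F((u))$-linear section $\sigma$ has class $\varphi(\sigma)-\sigma$. For non-zero $g\in N$, write $\varphi(g)=\xi g$ and put $v(g)=v(\xi)/(p-1)$. Then $v(\alpha g)=v(\alpha)+v(g)$ for $\alpha\in\F((u))$, and $v(\varphi(g))=pv(g)$.

\begin{lem}\label{lem:shape}
If $c$ is a non-ordinary class, there is an $s\in\Sigma$ such that $c|_{G_{K_\infty}}$ is represented by an element of $N$ of valuation at least $\gamma(s)$.
\end{lem}
\begin{proof}
Let $\fM$ be the Kisin module of a non-ordinary lift, so that $\fMbar[1/u]$ is the extension of $M_1$ by $M_2$ defined by $c$. Choose a basis $f_1,f_2$ of $\fMbar$ with $f_2\in M_2$, and write
\[\varphi(f_1)=\alpha f_1+yf_2,\qquad\varphi(f_2)=\beta f_2,\qquad\alpha,\beta,y\in\F[[u]].\]
Put $s=v(\alpha)$. By \eqref{eq:det}, $v(\beta)=h-s$ and $0<s<h$. The characters $\chibar_1$ and $\chibar_2$ are $\omega^s$ and $\omega^{h-s}$ on inertia.

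If $s\ge e$, then $v(\beta)<r$, so the vector $x$ of Proposition~\ref{prop:vector} is not a multiple of $f_2$. We may then take $f_1=x$, which leaves $s$ unchanged and makes $\alpha$ and $y$ divisible by $u^r$. So in all cases $s\in\Sigma$ and $v(y)\ge j(s)r$.

Let $g\in N$ send the image of $f_1$ to $f_2$. Then $\varphi(g)=(\beta/\alpha)g$, so $v(g)=(h-2s)/(p-1)$. The section defined by $f_1$ gives the representative $(y/\alpha)g$, whose valuation is at least $\gamma(s)$.
\end{proof}

In particular $\Sigma$ is not empty. Put $s_0=\max\Sigma$ and $d=d(s_0)$.

\begin{prop}\label{prop:upper}
For every choice of $\pi$ and $K_\infty$, the restrictions of the non-ordinary classes span a subspace of $H^1(G_{K_\infty},\chibar)$ of dimension at most $d+\kappa$.
\end{prop}
\begin{proof}
If $s\in\Sigma$ and $s\ne s_0$, then $s_0-s\ge p-1$, so $\gamma(s)-\gamma(s_0)\ge p+1-r>0$. By Lemma~\ref{lem:shape}, all the restrictions are therefore represented in the lattice
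\[\Lambda=\{g\in N:v(g)\ge\gamma(s_0)\}.\]
We have $\varphi(u^d\Lambda)\subset\Lambda$, because
\[p(\gamma(s_0)+d)-\gamma(s_0)=h-s_0+j(s_0)(p-r)>0.\]
It thus suffices to bound the cokernel of $\varphi-1:u^d\Lambda\to\Lambda$. For $n\ge d$ so large that $v$ is positive on $u^n\Lambda$, the map $\varphi-1$ is bijective on $u^n\Lambda$, with inverse $-\sum_{i\ge0}\varphi^i$. So our map has the same kernel and cokernel as the induced map of finite-dimensional spaces
\[u^d\Lambda/u^n\Lambda\longrightarrow\Lambda/u^n\Lambda.\]
The dimensions of these spaces differ by $d$, and the kernel has dimension at most $\dim_\F N^{\varphi=1}=\kappa$.
\end{proof}

\subsection{Crystalline extensions}
Reducible lifts supply a space of the same dimension. This is the usual calculation, as in \cite[Lemma~3.12]{BDJ} and \cite[\S4.2]{GLS12}.

\begin{lem}\label{lem:lower}
There is a subspace $L\subset H^1(G_K,\chibar)$ of dimension $d+\kappa$ such that every extension with class in $L$ has a reducible non-ordinary lift of type $r$.
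\end{lem}
\begin{proof}
Write $j=j(s_0)$, and note that $0\le s_0-jr\le e-1$. Let $\chi_1:G_K\to\cO^\times$ be a crystalline character as in Section~\ref{ss:notation}, with weight $jr$ at $\tau_0$, weight $1$ at $s_0-jr$ of the other embeddings, and weight $0$ at the rest. Let $\chi_2$ have the complementary weights, so that $\chi_1\oplus\chi_2$ has type $r$. The weights of $\chi_1$ and $\chi_2$ sum to $s_0$ and $h-s_0$, so after unramified twists we may assume that $\chi_i$ lifts $\chibar_i$. By Theorem~\ref{thm:kisin} in rank one, the Frobenius eigenvalues on the $\Dcris(\chi_i^\vee)$ have absolute values $|\pi|^{s_0}$ and $|\pi|^{h-s_0}$. Every crystalline extension of $\chi_2$ by $\chi_1$ is therefore non-ordinary.

The character $\chi=\chi_1\chi_2^{-1}$ is non-trivial, and exactly $j+s_0-jr=d$ of its labelled weights are positive. The crystalline extensions form the group $H^1_f(G_K,E(\chi))$, and by \cite[Corollary~3.8.4]{BK}
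\[\dim_EH^1_f(G_K,E(\chi))=\dim_ED_{\mathrm{dR}}(\chi)/\Fil^0+\dim_EH^0(G_K,E(\chi))=d.\]
Let $H$ be the preimage of this group in $H^1(G_K,\cO(\chi))$. It is a saturated submodule of rank $d$ containing all the torsion, so $H[\varpi]\cong H^0(G_K,\chibar)$. Thus $H/\varpi H$ has dimension $d+\kappa$, and it injects into $H^1(G_K,\chibar)$. Take $L$ to be its image.
\end{proof}

\subsection{Choosing the uniformiser}
It remains to compare $G_K$ with $G_{K_\infty}$. The kernel of restriction is known (see \cite[\S5]{GLS15}), but we include its computation in the next proof.

\begin{lem}\label{lem:kummer}
Let $W\subset H^1(G_K,\chibar)$ be a subspace of dimension at most $e+\kappa$. Then $\pi$ can be chosen so that $W$ injects into $H^1(G_{K_\infty},\chibar)$.
\end{lem}
\begin{proof}
Begin with any $\pi$. Let $K'/K$ be the extension cut out by $\chibar$ and $\epsilonbar$. Its degree is prime to $p$, so Kummer theory identifies $H^1(G_K,\chibar)$ with the $\Gal(K'/K)$-invariants in
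\[H^1(G_{K'},\chibar)=(K')^\times\otimes_\Z\F(\chibar\,\epsilonbar^{-1}).\]
Suppose that $x\in(K')^\times$ is a $p$-th power in $K'(\pi_{n+1})$. Then $x=\pi_n^iy^p$ for some $i\in\Z$ and $y\in K'(\pi_n)$. If $n\ge1$, the normalised valuation of $x$ in $K'(\pi_n)$ is divisible by $p$ and that of $\pi_n$ is not. Hence $p|i$, and $x$ is already a $p$-th power in $K'(\pi_n)$. Descending to $n=0$, we see that the kernel of restriction from $G_{K'}$ to $G_{K'K_\infty}$ is the line spanned by $\pi\otimes1$.

The group $\Gal(K'/K)$ acts on this line by $\chibar\,\epsilonbar^{-1}$, so any $\pi$ will do if $\chibar\ne\epsilonbar$. If $\chibar=\epsilonbar$, then $H^1(G_K,\chibar)=K^\times\otimes_\Z\F$ has dimension $e+\kappa+1$, and $W$ is a proper subspace. As the uniformisers generate $K^\times$, we can choose one with $\pi\otimes1\notin W$.
\end{proof}

\begin{prop}\label{prop:reducible}
Every non-ordinary class lies in $L$. In particular, the corresponding extension has a reducible crystalline lift of type $r$.
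\end{prop}
\begin{proof}
Let $c$ be non-ordinary, and put $W=L+\F c$. Since $d\le e-1$, we have $\dim W\le e+\kappa$, so we may choose $\pi$ as in Lemma~\ref{lem:kummer}. The space $W$ is spanned by non-ordinary classes. Proposition~\ref{prop:upper} for this $\pi$ then gives $\dim W\le d+\kappa=\dim L$, and so $c\in L$.
\end{proof}

\section{Local and global consequences}\label{sec:global}
\subsection{}
We first assemble the local result, and then apply it at each place above $p$.

\begin{thm}\label{thm:local}
Let $K/\Qp$ be finite and totally ramified, and let $a$ be a Serre weight. If $\rhobar:G_K\to\GL_2(\Fpbar)$ has a crystalline lift $\rho$ of Hodge type lifting $a$, then $a\in\Wconj(\rhobar)$.
\end{thm}
\begin{proof}
Twist by a crystalline character with weight $-a_2$ at $\tau_0$ and weight $0$ elsewhere. Its reduction is $\omega_2^{-(p+1)a_2}$ on inertia, so in both parts of Definition~\ref{defn:W} we are reduced to the case $a=(r-1,0)$ with $1\le r\le p$. Taking $E$ large, we may assume that $\rho$ has values in $\GL_2(\cO)$, that the Frobenius eigenvalues on $\Dcris(\rho^\vee)$ lie in $E$, and that $\rhobar$ is either absolutely irreducible or reducible over $\F$. Then $\rho$ has type $r$.

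Suppose that some Frobenius eigenvalue is a unit, and let $D\subset\Dcris(\rho^\vee)$ be a corresponding eigenline. The jumps of the Hodge filtration are non-negative, so weak admissibility gives $0\le t_H(D)\le t_N(D)=0$. Thus $D$ is weakly admissible, and by \cite{CF} it corresponds to a subrepresentation of $\rho^\vee$. So $\rho$ is reducible, and $a\in\Wconj(\rhobar)$ by definition.

Otherwise $\rho$ is non-ordinary. We conclude by Proposition~\ref{prop:irreducible} if $\rhobar$ is irreducible, and by Proposition~\ref{prop:reducible} if it is reducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\rbar$ is modular of weight $a$, and let $w|p$. By Theorem~\ref{thm:blgg}(2), $\rbar|_{G_{F_w}}$ has a crystalline lift of Hodge type lifting $a_w$. Theorem~\ref{thm:local} then gives $a_w\in\Wconj(\rbar|_{G_{F_w}})$. The converse is Theorem~\ref{thm:blgg}(1).
\end{proof}

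\end{document}
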